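\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[The Deligne--Simpson problem for arbitrary truncated orbits]{The additive Deligne--Simpson problem for arbitrary truncated orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
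We study the existence of irreducible linear differential equations on the Riemann sphere whose principal parts lie in prescribed coadjoint orbits of the groups $\mathrm{GL}(n,\CC[z]/z^k)$. The orbits are arbitrary: they need not contain a normal form, ramified or not. We attach to them a rational surface with a divisor class, and give a necessary and sufficient condition for the existence of a solution with irreducible characteristic polynomial. The same condition decides the existence of an irreducible solution, except for one explicit degenerate family, in which the spectral curves split off rational members of a pencil.
\end{abstract}

\section*{Introduction}
In its classical form, the additive Deligne--Simpson problem concerns matrices in given conjugacy classes with sum zero and no common invariant subspace. Such matrices are the residues of an irreducible Fuchsian system. The problem was posed by Kostov \cite{Ko} and solved by Crawley-Boevey \cite{CB}.

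At a pole of order $k$ the group $G_k=\mathrm{GL}(n,\CC[z]/z^k)$ acts by conjugation on the space
$\mathfrak g_k^*=M(n,z^{-k}\CC[\![z]\!]/\CC[\![z]\!])$ of principal parts. We call \emph{any} of its orbits a \emph{truncated orbit}.

\begin{df}[additive Deligne--Simpson problem]\label{DS}
Let $\bO=(O_0,\dots,O_p)$ be a collection of truncated orbits $O_i\subset\mathfrak g^*_{k_i}$. A \emph{solution} for $\bO$ is a tuple $(A_i)\in\prod_iO_i$ with $\sum_i\Res A_i=0$ whose coefficient matrices have no common invariant subspace other than $0$ and $\CC^n$.
\end{df}

A solution can exist only under the \emph{trace condition} $\sum_i\tr\Res O_i=0$, which we assume throughout. Extending work of Boalch \cite{Bo} and Hiroe--Yamakawa \cite{HY}, Hiroe \cite{Hi} solved the problem when every $O_i$ contains an unramified Hukuhara--Turrittin--Levelt (HTL) normal form.

Orbits containing a normal form are very special. The classification of all truncated orbits contains that of pairs of matrices up to simultaneous similarity (see \cite{AOPV}). Moreover, an orbit as simple as that of $Nz^{-k}$, with $N\ne0$ nilpotent and $k\ge2$, does not determine the formal type of the equation. Our aim is to remove every hypothesis on the orbits.

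To state the result, choose distinct points $a_0,\dots,a_p\in\CC$ and put
\[
P(z)=\prod_i(z-a_i)^{k_i},\qquad e=\sum_ik_i-2 .
\]
Adding zero orbits if necessary, we assume $e\ge1$. A tuple with sum of residues zero is the same as a system $dY/dz=P(z)^{-1}\Phi(z)Y$, where $\Phi$ is a polynomial matrix of degree at most $e$. We call a solution \emph{strongly irreducible} if $\det(y-\Phi(z))$ is irreducible.

The spectral curve $\det(y-\Phi)=0$ lies on the Hirzebruch surface $X_0$ of degree $e$. Near the fibres $z=a_i$, consider the curves $\det(y-\varphi)=0$, where $\varphi$ runs through all matrices of power series such that the principal parts of $\varphi/P$ lie in the $O_i$. Blowing up the base points of this local family, we obtain in Section~\ref{surface} a surface $X$, an anticanonical curve $C\subset X$, and the class $D\in\Pic X$ of the transformed spectral curves. We write $Z_\varphi$ for the intersection of the transformed local curve with $C$.

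A \emph{pencil class} is the class $H$ of a fibre of a morphism $X\to\PP^1$ with connected fibres. It is \emph{rational} or \emph{elliptic} according to the genus, $0$ or $1$, of the general fibre. A \emph{$(-2)$-curve} is a smooth rational curve of self-intersection $-2$.

\begin{df}[split collection]\label{split}
We say that $\bO$ is \emph{split along} a pencil class $H$ if, for some $m\ge2$, one of the following holds.
\begin{enumerate}
\item $D=mH$.
\item $D=mH+R$, where $R$ is a $(-2)$-curve disjoint from $C$ with $H\cdot R=1$, and for general $\varphi$ the scheme $Z_\varphi$ is cut out on $C$ by $m$ members of $|H|$.
\end{enumerate}
The condition on $Z_\varphi$ is automatic when $H$ is elliptic.
\end{df}

\begin{thm}[see Theorem \ref{main}]\label{premain}
Let $\bO$ be any collection of truncated orbits satisfying the trace condition. There is a strongly irreducible solution if and only if
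\begin{enumerate}
\item[(a)] $D$ is the class of a $(-2)$-curve disjoint from $C$, or
\item[(b)] $D$ is nef and $\bO$ is not split.
\end{enumerate}
If $\bO$ is not split along a rational pencil class, then the additive Deligne--Simpson problem for $\bO$ has a solution if and only if \textup{(a)} or \textup{(b)} holds.
\end{thm}

The class $D$ is computed from elementary divisors (Lemma~\ref{smith}). Nefness is tested on exceptional classes and real roots (Remark~\ref{roots}). For orbits of normal forms we have $D\cdot C=0$, so they are never split along a rational pencil (Corollary~\ref{normal}). Thus the theorem includes the case treated in \cite{Hi}, as well as its ramified analogue. It also has the following consequence for arbitrary orbits.

\begin{thm}[see Corollary \ref{numerical}]
Let $\mu_i$ be the largest dimension of an eigenspace of the coefficient of $z^{-k_i}$ in $O_i$. If $\sum_ik_i(n-\mu_i)\ge2n+2$, then there is a strongly irreducible solution.
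\end{thm}

One case remains open. A collection split along a rational pencil has no strongly irreducible solution, but we do not determine when it has a solution in the sense of Definition~\ref{DS}. Example~\ref{example} shows that both answers occur.

Let us compare with earlier work. For ramified singularities, connections with two poles were studied by Kulkarni, Livesay, Matherne, Nguyen and Sage \cite{KLMNS}, and by Jakob and Yun \cite{JY}. Blow-ups adapted to spectral curves appear in \cite{Sz,DDP}. Spectral curves were applied to the tame problem by Wen \cite{We} and by Lee and Lee \cite{LL}. Closest to our point of view is Rains \cite{Ra}, who relates rigid equations to $(-2)$-curves and studies classes with integral members disjoint from the anticanonical curve. Our treatment of fixed components follows the pattern of Harbourne \cite{Ha}.

The new difficulty is that for a general orbit $D\cdot C>0$. The divisors $Z_\varphi$ then move on $C$, in a family which need not be linear. We control this family through the algebra of endomorphisms commuting with $\varphi$.

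For the multiplicative problem in the tame case, which we do not consider here, see \cite{CBH,Sh}.

\section{A review of spectral curves and anticanonical surfaces}
This section fixes notation and collects three standard tools.

\subsection{Closures of orbits}
For a matrix $\varphi$ we put $s_\varphi=\det(y-\varphi)$.

\begin{lem}\label{closure}
Let $\Phi$ be a polynomial matrix of degree at most $e$ such that $s_\Phi$ is irreducible and the principal parts $A_i$ of $\Phi/P$ lie in the closures $\overline{O_i}$. Then $\bO$ has a strongly irreducible solution.
\end{lem}
\begin{proof}
Consider the map $\prod G_{k_i}\to\mathfrak{sl}_n$, $(g_i)\mapsto\sum\Res(g_iA_ig_i^{-1})$. A matrix orthogonal to the image of its differential at the identity commutes with all coefficients of the $A_i$, so it is scalar. Hence the map is a submersion at the identity.

By the implicit function theorem, any tuple in $\prod O_i$ close to $(A_i)$ can be moved by a small $(g_i)$ to a tuple with sum of residues zero. Irreducibility of the characteristic polynomial is an open condition, and it implies irreducibility of the tuple.
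\end{proof}

\subsection{Spectral sheaves}
Let $X_0$ be the total space of $\cO_{\PP^1}(e)$, with fibre coordinate $y$, completed by the section $\sigma=\{y=\infty\}$. Let $f$ be the class of a fibre, and $f_i$ the fibre over $a_i$. The form $\omega=dy\wedge dz/P$ has divisor $-C_0$, where $C_0=2\sigma+\sum k_if_i$. Spectral curves have class $D_0=n(\sigma+ef)$.

For a smooth projective surface $X$, let $\mathcal A(X)$ be the category of coherent sheaves $G$ of dimension at most one with $H^0(G)=H^1(G)=0$. It is abelian of finite length, and its objects are pure. If $G$ is simple, then
\begin{equation}\label{stable}
\chi(G')<0<\chi(G/G')\quad\text{for every subsheaf }0\ne G'\subsetneq G .
\end{equation}

Polynomial matrices $\Phi$ of degree at most $e$, up to conjugation, correspond to objects $F\in\mathcal A(X_0)$ with support disjoint from $\sigma$ (cf.\ \cite{BNR}). The direct image of $F$ on $\PP^1$ is $\cO(-1)^n$, and $y$ acts on it by $\Phi$. Subobjects of $F$ correspond to invariant subspaces of $\CC^n$.

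\subsection{Anticanonical surfaces}
Let $\pi\colon X\to X_0$ be a sequence of blow-ups, each centred at a point off $\sigma$ on the current polar divisor of $\omega$. Then $\omega$ has no zeros on $X$. Let $C$ be its polar divisor, and put $K=-C$ and $C'=C-\sigma$.

Since $X$ is rational, every nonzero effective divisor $\Gamma$ satisfies
\[
h^0(K+\Gamma)=h^1(\cO_\Gamma),\qquad h^1(K+\Gamma)=h^0(\cO_\Gamma)-1 .
\]
In particular $H^0(\cO_C)=H^0(\cO_{C'})=\CC$ and $H^1(\cO_C)\cong\CC$. The support of $C$ is a tree of smooth rational curves, so $\Pic C$ is torsion free by the exponential sequence.

If $N$ is nef and $N^2>0$, then $h^1(K+N)=0$ by the Ramanujam vanishing theorem. Hence the members of $|N|$ are connected, and $h^0(K+N)$ equals $p_a(N)=1+N\cdot(N+K)/2$. A pencil class $H$ with fibres of genus $g$ has $C\cdot H=2-2g\ge0$.

\begin{lem}[cf.\ \cite{Ha}]\label{pencil}
Pencil classes are primitive in $\Pic X$. Let $N\neq0$ be nef with $N^2=0$, and suppose that $C\cdot N>0$ or that $\cO_C(N)$ is trivial. Then $N$ is a positive integer multiple of a pencil class.
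\end{lem}
\begin{proof}
We first show $h^0(N)\ge2$. If $C\cdot N>0$, then $C\cdot N\ge2$ by parity, and Riemann--Roch applies. Otherwise $\chi(N)=1$, and $H^1(N)\to H^1(\cO_C)$ is onto because $H^2(K+N)=0$.

The moving part of $|N|$ is orthogonal to $N$, hence proportional to $N$ by the Hodge index theorem. So it is a positive multiple of a pencil class proportional to $N$.

Now let $H=dH'$ be a pencil class. If $C\cdot H=0$, then $C$ lies in a fibre, so $\cO_C(H)$ and therefore $\cO_C(H')$ are trivial. Thus the above applies to $H'$ in all cases. It shows that $H'-H$ is effective, so $d=1$.
\end{proof}

\section{The surface associated with truncated orbits}\label{surface}
We now construct $(X,C,D)$ and study the general local spectral curve on $X$.

\subsection{Lifts and base points}
Put $\fo=\prod_i\CC[\![z-a_i]\!]$. Fix a polynomial matrix $\varphi_0$ such that the principal parts of $\varphi_0/P$ lie in the $O_i$. A \emph{lift} is a matrix
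\[
\varphi=\varphi_0+PU,\qquad U\in M(n,\fo).
\]
Every matrix over $\fo$ with the prescribed orbits is conjugate to a lift. Hence the set of polynomials $s_\varphi$ does not depend on $\varphi_0$. A property holds for \emph{general} $\varphi$ if it holds off the zeros of a nonzero polynomial in finitely many Taylor coefficients of $U$. For general $\varphi$, the polynomial $s_\varphi$ is separable.

\begin{lem}\label{smith}
Let $S$ be a complete discrete valuation ring dominating $\CC[\![z-a_i]\!]$, with valuation $v$, and let $y\in S$. Let $e_1,\dots,e_n\in[0,\infty]$ be the valuations of the elementary divisors of $y-\varphi_0$. Then for general $\varphi$
\[
v(s_\varphi(y))=\sum_j\min(e_j,v(P)).
\]
\end{lem}
\begin{proof}
Let $u$ be a uniformizer, and write $y-\varphi_0=G\,\mathrm{diag}(u^{e_j})\,G'$ with $G,G'$ invertible. Divide the $j$-th row of $G^{-1}(y-\varphi)G'^{-1}$ by $u^{\min(e_j,v(P))}$ and reduce modulo $u$. The rows with $e_j<v(P)$ become unit vectors. So the determinant becomes
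\begin{equation}\label{det}
\det\bigl(\Delta-Q\,U(a_i)\,Q'\bigr).
\end{equation}
Here $\Delta$ is a constant diagonal matrix of size $r=\#\{j\mid e_j\ge v(P)\}$, and $Q,Q'$ are matrices of rank $r$ over the residue field. All three are independent of $U$. The map $U\mapsto QUQ'$ is onto over the residue field, so \eqref{det} is a nonzero polynomial in the entries of $U(a_i)$.
\end{proof}

On a blow-up of $X_0$, call a point over some $a_i$ a \emph{base point} if it lies on the strict transform of $\{s_\varphi=0\}$ for general $\varphi$. Starting from $X_0$, blow up a base point $q$ on the polar divisor of $\omega$ as long as there is one. Let $\nu_q\ge1$ be the multiplicity of the general strict transform at $q$. Its intersection number with the polar divisor is nonnegative and drops by $\nu_q$ at each step, so the process stops.

This defines $\pi\colon X\to X_0$ and $C$. With $E_q$ the total transforms of the exceptional curves, put
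\[
D=\pi^*D_0-\sum_q\nu_qE_q,\qquad \Gamma_\varphi=\pi^*\{s_\varphi=0\}-\sum_q\nu_qE_q,\qquad Z_\varphi=\Gamma_\varphi\cap C .
\]
For general $\varphi$, the divisor $\Gamma_\varphi$ is the strict transform. By specialization it is effective for every lift. Thus each $s_\varphi$ is a section of $\cO(D)$ on $X_\fo=X\times_{\PP^1}\operatorname{Spec}\fo$ without zeros on $\sigma$. Note that
\begin{equation}\label{vertical}
D\cdot f=n,\quad D\cdot\sigma=0,\quad D\cdot E_q=\nu_q,\quad D\cdot Y\ge0\ \text{ for curves $Y$ in fibres.}
\end{equation}

Let $R\ne\sigma$ be an irreducible curve on $X$ of degree $b>0$ over $\PP^1$. Let $x$ run through the points of its normalization which lie over the $a_i$ and at which $y$ is finite. With $e_{x,j}$ as in Lemma~\ref{smith}, put
\[
I(R)=\sum_x\sum_j\min(e_{x,j},v_x(P)).
\]
By that lemma, $I(R)$ is the intersection number of $\pi(R)$ with $\{s_\varphi=0\}$ for general $\varphi$. By Noether's formula it is at least $\sum_q\nu_q\operatorname{mult}_q\pi(R)$. Since $D_0\cdot\pi(R)\ge nbe$, we get
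\begin{equation}\label{scott}
D\cdot R\ge nbe-I(R).
\end{equation}

\subsection{First order variations}
Let $\varphi$ be general, and let $\widetilde B$ be the normalization of $B=\fo[y]/(s_\varphi)$. The total ring of fractions of $B$ is identified with the commutant of $\varphi$. Its elements with entries in $\fo$ form a ring $\cE$, and $B\subset\cE\subset\widetilde B$.

For $U\in M(n,\fo)$, let $\delta_U$ be the derivative of $s_\varphi$ in the direction $PU$. It is a section of $\cO(D)$ of degree less than $n$ in $y$. Put
\[
h_U=\frac{\delta_U}{s_\varphi}=-P\tr\bigl(U(y-\varphi)^{-1}\bigr),\qquad
\eta_U=\frac{\delta_U\,dz}{P\,\partial_ys_\varphi}.
\]
Thus $\eta_U$ is the residue of $h_U\omega$ along $\Gamma_\varphi$.

\begin{lem}\label{tangent}
The $\eta_U$ are exactly the meromorphic forms $\eta$ on $\operatorname{Spec}\widetilde B$ such that the residues of $b\eta$ sum to zero for all $b\in\cE$. In particular, every regular form is an $\eta_U$.
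\end{lem}
\begin{proof}
At an eigenvalue with spectral projector $\epsilon$, the function $\eta_U/dz$ takes the value $-\tr(U\epsilon)$. So the trace of $b\,\eta_U/dz$ is $-\tr(bU)$. The trace form on $M(n,\fo)$ is perfect, and $\cE$ is a saturated submodule. Hence $\eta_U/dz$ runs through the trace dual of $\cE$.
\end{proof}

\begin{prop}\label{smooth}
There are no base points on $X$. For general $\varphi$, the curve $\Gamma_\varphi$ meets the reduced fibres over the $a_i$ transversally at smooth points. In particular $\Gamma_\varphi=\operatorname{Spec}\widetilde B$.
\end{prop}
\begin{proof}
By construction no base point lies on $C$. Suppose that $q\notin C$ is a base point, of general multiplicity $\nu$. Then all $s_\varphi$ and all $\delta_U$, as sections of $\cO(D)$, vanish at $q$ to order at least $\nu$.

Let $t(u,w)=0$ be a local equation of $\Gamma_\varphi$ at $q$. Since $\omega$ is a unit at $q$, we have $\eta_U=\delta_U\,du/t_w=-\delta_U\,dw/t_u$ up to a unit. By Lemma~\ref{tangent}, the forms $du$ and $dw$ on the branches through $q$ are restrictions of forms $\eta_U$. Hence $t_u$ and $t_w$ lie in the ideal generated by $t$ and the $\delta_U$. This is impossible, because one of them vanishes to order $\nu-1$ only.

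Next let $Y$ be a component of a fibre over $a_i$, and apply the proof of Lemma~\ref{smith} at its generic point. Remove from $Y$ a finite set containing the singular points of the reduced fibre. On the rest $Y^\circ$, the scheme $\Gamma_\varphi\cap Y^\circ$ is defined by \eqref{det}, with $Q(w),Q'(w)$ regular and of rank $r$ at every $w\in Y^\circ$.

The zero scheme of \eqref{det} in $M(n,\CC)\times Y^\circ$ is the preimage of a determinantal hypersurface under a submersion. So it is reduced of dimension $n^2$, or empty. By generic smoothness, its fibre over a general $U(a_i)$ is reduced. Finally, the general $\Gamma_\varphi$ avoids $Y\setminus Y^\circ$, as there are no base points.
\end{proof}

Write $Z=Z_\varphi$. The $\eta_U$ have poles bounded by $Z$. By Lemma~\ref{tangent} and duality, $\cE$ contains the ideal of $Z$ in $\widetilde B$. Hence $\cE$ is the preimage of a subalgebra $\cE_Z\subset\cO_Z$.

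Let $\Pi_Z$ be the space of sections of $\cO_{C'}(Z)$ vanishing on $\sigma$. Since $H^0(\cO_{C'})=\CC$, such a function is determined by its principal part along $Z$. For $h\in\Pi_Z$ and $b\in\cO_Z$, let $\langle h,b\rangle$ be the sum of the residues at $Z$ of $bh\,\omega_C$, where $\omega_C$ is the residue of $\omega$ along $C$.

Suppose that a curve $\Gamma$ cuts out $Z$ on $C$, and that $h$ extends near $Z$ with a simple pole along $\Gamma$. Let $\eta$ be the residue of $h\omega$ along $\Gamma$. Then $\langle h,b\rangle$ is, up to sign, the sum of the residues of $b\eta$ at $Z$, since both are the same two-dimensional residue. Lemma~\ref{tangent} therefore gives
\begin{equation}\label{ann}
\{h_U|_{C'}\}=\{h\in\Pi_Z\mid\langle h,\cE_Z\rangle=0\},
\end{equation}
and $\cE_Z$ is the annihilator of this space in $\cO_Z$. Here $h_U$ is extended by zero along $\sigma$.

\section{Characteristic polynomials of solutions}
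In this section the existence of a strongly irreducible solution is reduced to a question about curves in $|D|$.

Restrict $s_\varphi$ to $C'$ and extend it along $\sigma$ by its leading coefficient $1$. This gives a section $\bar s_\varphi\in H^0(C',\cO(D))$. Let $\Lambda$ be the closure of the set of all $\bar s_\varphi$. It is an irreducible variety. Put
\[
\cV=\{s\in H^0(X,\cO(D))\mid s|_{C'}\in\Lambda\}.
\]
The elements of $\cV$ are monic polynomials of degree $n$ in $y$. We call their zero divisors on $X$ the \emph{curves of $\cV$}. The characteristic polynomial of every solution lies in $\cV$.

\begin{lem}\label{extend}
Each $\bar s_\varphi$ extends to $C$. In particular, $\cO_C(D)$ is trivial if $D\cdot C=0$. If $H^1(K+D)=0$, then $\cV\to\Lambda$ is an affine bundle with fibre $H^0(K+D)$.
\end{lem}
\begin{proof}
Near $\sigma$, with $w=1/y$, the curve $C$ is $w^2P=0$, and $s_\varphi=1-w\tr\varphi+w^2(\cdots)$. To extend $\bar s_\varphi$ to $C$, we need a polynomial of degree at most $e$ congruent to $\tr\varphi$ modulo $P$. It exists by the trace condition. If $D\cdot C=0$ and $\varphi$ is general, the extension has no zeros.

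If $H^1(K+D)=0$, sections on $C$ extend to $X$. The kernel of restriction to $C'$ is $H^0(K+D+\sigma)$. This equals $H^0(K+D)$, because $(K+D+\sigma)\cdot\sigma=-2$.
\end{proof}

\begin{prop}\label{local}
For $s\in\cV$ put $B_s=\fo[y]/(s)$. There is a $B_s$-submodule $L\subset B_s$ of finite colength such that the principal parts of $y/P$, acting on $L\cong\fo^n$, lie in the closures $\overline{O_i}$.
\end{prop}
\begin{proof}
Let $J=H^0(X_\fo,\cO(D-C'))$. For large $N$, it contains all multiples of $P^N$ of degree less than $n$ in $y$. Let $V$ be the closure of the set of all $s_\varphi$ modulo $P^N$.

Let $g\in J$ and let $\varphi$ be general. The residue of $(g/s_\varphi)\omega$ along $\Gamma_\varphi$ is regular, so $g=\delta_U$ for some $U$ by Lemma~\ref{tangent}. Thus the fixed linear space $J$ is tangent to $V$ at a general point. Hence $V$ is invariant under translation by $J$. It follows that $V$ contains every monic section whose restriction to $C'$ lies in $\Lambda$. In particular $s\in V$.

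For general $\varphi$, the $B$-module $\fo^n$ is isomorphic to a module between $B$ and $\widetilde B$. The discriminant of $s_\varphi$ kills $\widetilde B/B$, and its order at each $a_i$ is independent of the general $\varphi$. So there is a fixed $c$ such that $\fo^n$ is isomorphic to a module between $P^cB$ and $B$. Take $N>c$.

Consider the pairs $(t,L)$, where $t\in V$ and $L$ is a submodule with $P^cB_t\subset L\subset B_t$, such that the action of $y$ on $L/PL$ has the property in the statement. They form a closed subset of the product of $V$ with a finite union of Grassmannians. Its projection to $V$ is closed and contains the general $s_\varphi$. So it is all of $V$.
\end{proof}

\begin{thm}\label{reduction}
There is a strongly irreducible solution for $\bO$ if and only if $\cV$ contains an irreducible polynomial.
\end{thm}
\begin{proof}
Necessity is clear. Let $s\in\cV$ be irreducible, defining an integral curve $S\subset X_0$. Let $F\subset\cO_S$ be the subsheaf which equals the module $L$ of Proposition~\ref{local} over $\fo$, and equals $\cO_S$ elsewhere.

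Twist $F$ by a line bundle of large degree, so that $H^1(F)=0$. As long as $H^0(F)\ne0$, twisting down by a general point lowers $h^0$ by one and preserves $H^1=0$. We arrive at an object of $\mathcal A(X_0)$ with the same local modules. Lemma~\ref{closure} applies to the corresponding matrix.
\end{proof}

\section{Irreducibility of the general spectral curve}
We next determine when $\cV$ contains an irreducible polynomial.

\begin{prop}\label{splitcurves}
If $\bO$ is split along $H$, then $H\cdot f>0$. Every curve of $\cV$ is the sum of $m$ members of $|H|$ and, in case \textup{(2)}, of $R$. In particular no element of $\cV$ is irreducible.
\end{prop}
\begin{proof}
From $D\cdot\sigma=0$ we get $H\cdot\sigma=0$. So $H$ is not proportional to $f$, and $H\cdot f>0$. Case (1) is now clear.

In case (2), $D$ is nef with $D^2=2m-2>0$, so $\cV$ is irreducible. If $g$ is the genus of the fibres, then $h^0(K+D)=p_a(D)=mg=h^0(K+mH)$. Hence all sections of $K+D$ vanish on $R$. By hypothesis, the general fibre of $\cV\to\Lambda$ has an element vanishing on $R$. Therefore all elements of $\cV$ vanish on $R$.
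\end{proof}

\begin{prop}\label{bertini}
If \textup{(a)} or \textup{(b)} of Theorem~\ref{premain} holds, then $\cV$ is nonempty and its general curve is reduced and irreducible.
\end{prop}
\begin{proof}
In case (a), $H^1(K+D)=0$ and $|D|$ has a single member, so Lemma~\ref{extend} applies.

Suppose (b) holds with $D^2=0$. By Lemmas~\ref{pencil} and~\ref{extend}, $D$ is a multiple of a pencil class. As $\bO$ is not split, $D$ is itself a pencil class, and $H^1(K+D)=0$. The curves of $\cV$ move: in the rational case because there are no base points, and in the elliptic case because $h^0(K+D)=1$. So the general one is a smooth fibre.

From now on let $D$ be nef with $D^2>0$, and let $\bO$ be not split. Choose a general lift $\varphi$ and a general $s\in\cV$ over $\bar s_\varphi$, with curve $\Gamma$. Then $\Gamma\cap C=Z=Z_\varphi$. By Proposition~\ref{smooth}, $\Gamma$ is smooth along $Z$.

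\smallskip
\noindent\textbf{Step 1.} \emph{There are no fixed components.}

Let $Y$ be the largest divisor contained in all curves of $\cV$, and put $M=\Gamma-Y$. The components of $M$ move, so they are nef. Since there are no base points, $Y$ is disjoint from $C$. By Lemma~\ref{extend}, all sections of $K+D$ then vanish on $Y$. Hence
\[
h^0(K+M)=h^0(K+D)=p_a(D)=p_a(M)+\tfrac12\,Y\cdot(D+M).
\]
If $M^2>0$, then $h^0(K+M)=p_a(M)$, so $Y\cdot D=Y\cdot M=0$. Thus $Y^2=0$, and $Y=0$ by the Hodge index theorem.

If $M^2=0$, then $M$ is a sum of $m\ge0$ fibres of a pencil $|H|$, and $h^0(K+M)=p_a(M)+m-1$. So $Y\cdot(D+M)=2m-2$, which excludes $m=0$. Since $D^2>0$, we have $Y\cdot H=D\cdot H\ge1$. It follows that
\[
Y\cdot H=1,\qquad Y\cdot D=m-2\ge0,\qquad Y^2=-2 .
\]
Write $Y=R+Y'$, with $R$ a section of the pencil and $Y'$ contained in fibres. Being disjoint from $C$, the section $R$ is a $(-2)$-curve. So $Y'^2=-2R\cdot Y'$, and $0\le D\cdot Y'=-R\cdot Y'$. Thus $R\cdot Y'=Y'^2=0$, and $Y'=0$ by Zariski's lemma. Then $\bO$ is split along $H$, a contradiction.

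\smallskip
\noindent\textbf{Step 2.} \emph{If $\Gamma$ is not integral, two of its components have intersection number one.}

Write $\Gamma=\Gamma_1+\dots+\Gamma_r$ with $\Gamma_j$ integral, and suppose $r\ge2$. Put $Z_j=\Gamma_j\cap C$. The members of $|\Gamma_j|$ cutting out $Z_j$ on $C$ form an affine space of dimension $h^0(K+\Gamma_j)=p_a(\Gamma_j)$. The fibre of $\cV\to\Lambda$ has dimension $p_a(D)$, and its general element decomposes like $\Gamma$. Hence $p_a(D)\le\sum_jp_a(\Gamma_j)$, that is,
\[
\sum_{j<l}\Gamma_j\cdot\Gamma_l\le r-1 .
\]
All terms are nonnegative and $\Gamma$ is connected. So we may assume $\Gamma_1\cdot\Gamma_2=1$. If $\Gamma_1=\Gamma_2$, then $C\cdot\Gamma_1$ is odd, which contradicts the smoothness of $\Gamma$ along $Z$. Thus $\Gamma_1$ and $\Gamma_2$ are distinct and meet transversally at one point $q\notin C$.

\smallskip
\noindent\textbf{Step 3.} \emph{The idempotent $\epsilon_j\in\cO_Z$ of $Z_j$ lies in $\cE_Z$.}

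The factorization $s=\prod s_j$, normalized by $s_j|_\sigma=1$, varies holomorphically near $s$. For a tangent vector $\delta s$ to $\cV$, we have $\delta s/s=\sum_j\delta s_j/s_j$. The residue of $(\delta s_j/s_j)\omega$ along $\Gamma_j$ is a global section of $\omega_{\Gamma_j}(C)$, so its residues sum to zero. Thus $\langle\delta s/s,\epsilon_j\rangle=0$. The functions $(\delta s/s)|_{C'}$ fill the space \eqref{ann}, so $\epsilon_j\in\cE_Z$.

Let $\Gamma_j'$ be the integral curve obtained by pinching $\Gamma_j$, whose structure sheaf is the preimage of $\epsilon_j\cE_Z$ in $\cO_{\Gamma_j}$. Its dualizing sheaf consists of the sections of $\omega_{\Gamma_j}(C)$ whose principal parts annihilate $\cE_Z$. Since $\Gamma_j$ moves, some $\delta s_j$ is nonzero, and gives a nonzero global section of this sheaf. Hence $p_a(\Gamma_j')\ge1$.

\smallskip
\noindent\textbf{Step 4.} \emph{If $h$ lies in the space \eqref{ann} and has poles only on $Z_1$, then $h|_{Z_2}\in\epsilon_2\cE_Z$.}

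Lift $\epsilon_1,\epsilon_2$ to the idempotents of $\widetilde B$ supported on the branches meeting $Z_1,Z_2$. They lie in $\cE$. So $F_j=\epsilon_j\fo^n$ is a direct summand of $\fo^n$ on which $\varphi$ acts, say by $\varphi_j$.

We may take $\varphi$ to be polynomial. For constant $U$ and small $t$, Step~3 applies to $\varphi+tPU$ as well. Hence the spectral projector $\epsilon_1(t)$ is holomorphic in $t$ and in $z$ near the $a_i$. Differentiating $[\varphi+tPU,\epsilon_1(t)]=0$ at $t=0$, we get
\[
\varphi_2W-W\varphi_1=-P\epsilon_2U\epsilon_1,\qquad W=\epsilon_2\,\epsilon_1'(0)\,\epsilon_1\in\Hom_\fo(F_1,F_2).
\]
Therefore the operator $T=P(\varphi_2\otimes1-1\otimes\varphi_1^{*})^{-1}$ preserves the lattice $F_2\otimes F_1^*$.

Now write $h=h_U|_{C'}$. Replacing $U$ by $\epsilon_1U\epsilon_1$ multiplies $\eta_U$ by $\epsilon_1$, so it does not change $h$. We may thus assume $U\in\operatorname{End}_\fo(F_1)$, and then $h_U=-P\tr_{F_1}(U(y-\varphi_1)^{-1})$. The value of $h_U$ at $y=\varphi_2$ is the partial trace of $-(1\otimes U^*)T$ over $F_1^*$, so it preserves $F_2$. In other words, the restriction of $h_U$ to the branches of $\varphi_2$ lies in $\epsilon_2\cE$. This proves the claim.

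\smallskip
\noindent\textbf{Step 5.} \emph{Conclusion.}

On an integral projective curve of positive arithmetic genus, $h^0(\cO(q))=1$ for every smooth point $q$. Equivalently, some section of the dualizing sheaf does not vanish at $q$. Choose such a section $\eta$ on $\Gamma_1'$.

Since $H^1(\cO_X)=0$, the form $\eta$ is the residue of $h\omega$ for some $h\in H^0(X,\cO(\Gamma_1))$. Subtracting a constant, we may assume $h|_\sigma=0$. Then $h|_{C'}$ lies in \eqref{ann} and has poles only on $Z_1$. By Step~4, $h|_{\Gamma_2}$ is a section of $\cO_{\Gamma_2'}(q)$. It has a pole at $q$, because $\eta(q)\neq0$. This contradicts $p_a(\Gamma_2')\ge1$. Hence $r=1$.
\end{proof}

\section{Obstructions to the existence of solutions}
In this section $\Phi$ is a solution in the sense of Definition~\ref{DS}, not assumed to be strongly irreducible. We take $\varphi_0=\Phi$, and write $\Gamma_\Phi\in|D|$ for the curve of $s_\Phi$.

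\subsection{Negative curves}
The following argument is a form of the Euler characteristic inequality of Scott and Katz \cite{Sc,Ka}.

\begin{prop}\label{nef}
If $\bO$ has a solution, then $D$ is nef or is the class of a $(-2)$-curve disjoint from $C$.
\end{prop}
\begin{proof}
Let $R$ be an irreducible curve with $D\cdot R<0$. It is a component of $\Gamma_\Phi$, and $R^2<0$. By \eqref{vertical}, $R\ne\sigma$ and $R$ has degree $b>0$ over $\PP^1$. So $R\not\subset C$, and adjunction gives $R\cong\PP^1$ with $R^2=C\cdot R-2\in\{-1,-2\}$.

On $R$ consider $\psi=y-\Phi\colon\cO^n\to\cO(be)^n$. The sections of $\cO(be)$ divisible by $P$ form a subsheaf $\cO(-2b)$. Put $N=\psi^{-1}(\cO(-2b)^n)\subset\cO^n$. Its colength is $nb(e+2)-I(R)$, which is less than $2nb$ by \eqref{scott}. Twisting $\psi$, we obtain a map
\[
N(b-1)\longrightarrow\cO(-b-1)^n,\qquad\text{with }\chi(N(b-1))>-nb .
\]
If $N(b-1)$ has a nonzero section, then $\psi$ kills it. Otherwise $h^1(N(b-1))<nb$, so the map on $H^1$ is not onto. By Serre duality there is then a nonzero row vector $w\in H^0(\cO(b-1))^n$ with $w\psi=0$.

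Thus $\Phi$ or its transpose has an eigenvector on $R$, with eigenvalue $y$, whose entries have degree at most $b-1$. Its values span a subspace of $\CC^n$ of dimension at most $b$. Over a general $z$, its $b$ values belong to distinct eigenvalues, so they form a basis of this subspace. The subspace is therefore invariant, and $n=b$.

Hence $\Gamma_\Phi=R+Y$, with $Y$ effective and contracted by $\pi$. Suppose $Y\neq0$. From $D\cdot Y\ge0$ and $D\cdot R<0$ we get
\[
1\le-Y^2\le R\cdot Y<-R^2\le2 .
\]
So $Y^2=-1$ and $D\cdot Y=0$. But then $Y=\pm E_q$ for some $q$, contradicting $\nu_q\ge1$. Therefore $D=R$.

If $R^2=-1$, then Lemma~\ref{extend} gives $Z_\varphi=R\cap C\ne\emptyset$ for all $\varphi$, which would be a base point. So $R^2=-2$ and $C\cdot R=0$.
\end{proof}

\subsection{Elliptic pencils}
The next statement corresponds to the exceptional dimension vectors in \cite{CB}. The last part of its proof is the familiar argument that a stable sheaf of degree zero on a curve of genus one has rank one.

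\begin{prop}\label{elliptic}
If $\bO$ is split along an elliptic pencil class $H$, then it has no solution.
\end{prop}
\begin{proof}
Let $F\in\mathcal A(X_0)$ be the simple object given by a solution $\Phi$. We first lift $F$ to $X$.

Choose a polynomial matrix $U$ such that $\Phi+PU$ is general. Put $T=\operatorname{Spec}\CC[t]_{(t)}$, and let $\mathcal F$ be the cokernel of $y-\Phi-tPU$ on $\CC^2\times T$. Here $D\cdot C=0$, so $Z_\varphi=\emptyset$ and $\cE=\widetilde B$ for general lifts. Hence, over the generic point of $T$, the sheaf $\mathcal F$ is the direct image of a quotient of $\pi^*\mathcal F$ supported on the strict transform of its support. Let $\mathcal G$ be the $T$-flat quotient of $\pi^*\mathcal F$ extending it.

As $\mathcal G$ is globally generated, $R^1\pi_*\mathcal G=0$. The map $\mathcal F\to\pi_*\mathcal G$ is injective, with cokernel of finite length. The resulting extension splits, since $\mathcal F$ has depth two. As $\pi_*\mathcal G$ has no $t$-torsion, the cokernel is zero. Restrict to $t=0$ and glue with $F$ near $z=\infty$. We obtain $G_0\in\mathcal A(X)$ with support cycle $\Gamma_\Phi$ and $\pi_*G_0=F$.

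The functor $\pi_*\colon\mathcal A(X)\to\mathcal A(X_0)$ is exact. So $G_0$ has a simple factor $G$ with $\pi_*G=F$. Its support cycle $[G]$ satisfies
\[
[G]\le\Gamma_\Phi,\qquad [G]\cdot H\le1,\qquad [G]\cdot f=n\ge2H\cdot f .
\]
By Proposition~\ref{splitcurves}, $[G]$ shares a component with some $Y\in|H|$ contained in $\Gamma_\Phi$. The fibre $Y$ is disjoint from $C$: the fibre containing $C$ contains $\sigma$, and $\Gamma_\Phi$ does not.

A general member of $|H|$ embeds $G$ in $G(H)$ with colength at most one. The equation of $Y$ gives a map $G\to G(H)$ which is not injective. Suppose its image $I$ is nonzero. Then \eqref{stable} gives both $\chi(I)\ge1$ and $\chi(I\cap G)\le-1$, which is impossible. So $G$ is an $\cO_Y$-module. We shall show that $[G]\le Y$, contradicting $[G]\cdot f\ge2H\cdot f$.

The fibre $Y$ contains no $(-1)$-curve, and it is not multiple by Lemma~\ref{pencil}. Thus $\omega_Y\cong\cO_Y$ and $H^0(\cO_Y)=\CC$, and by Kodaira's classification $Y$ has a component $Y_0$ of multiplicity one. Let $x$ be a general point of $Y_0$, and let $r$ be the rank of $G$ at $x$. Then $h^0(G(x))=r$ and $h^1(G(x))=0$.

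Suppose first that $\cO_Y^r\to G(x)$ is onto. Then $G(x)|_{Y_0}$ modulo torsion is $\cO_{Y_0}^r$, and $r\ge1$. So $G$ has the quotient $\cO_{Y_0}(-x)$, whose Euler characteristic is at most $0$. By \eqref{stable}, $G$ equals this quotient.

Otherwise $G(x)$ has a subsheaf $G'$ of colength one containing all its sections. Then $h^1(G')=1$, and Serre duality gives a nonzero map $G'\to\cO_Y$. Hence $G$ has a quotient which is an extension of a sheaf of length one by a nonzero subsheaf $I\subset\cO_Y(-x)$. We have $H^0(I)=0$ and $H^1(I)^*=\Hom(I,\cO_Y)\ne0$. So this quotient has Euler characteristic at most $0$, and again it equals $G$.

In both cases $[G]\le Y$.
\end{proof}

\section{Existence of irreducible differential equations}
We can now combine the preceding results.

\begin{thm}\label{main}
Let $\bO$ be any collection of truncated orbits satisfying the trace condition, and let $(X,C,D)$ be as in Section~\ref{surface}. The following are equivalent.
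\begin{enumerate}
\item There is a strongly irreducible solution for $\bO$.
\item Either $D$ is the class of a $(-2)$-curve disjoint from $C$, or $D$ is nef and $\bO$ is not split.
\end{enumerate}
If $\bO$ is not split along a rational pencil class, they are also equivalent to the existence of a solution.
\end{thm}
\begin{proof}
Proposition~\ref{bertini} and Theorem~\ref{reduction} show that (2) implies (1). Suppose that there is a solution and that (2) fails. By Proposition~\ref{nef}, $\bO$ is split. By Proposition~\ref{splitcurves}, the solution is not strongly irreducible. By Proposition~\ref{elliptic}, the pencil is rational.
\end{proof}

\begin{rem}\label{roots}
The class $D$ is nef if and only if $D^2\ge0$ and $D\cdot\beta\ge0$ for every $\beta\in\Pic X$ with $\beta\cdot f>0$ such that
\[
\beta^2=K\cdot\beta=-1,\qquad\text{or}\qquad\beta^2=-2\ \text{ and }\ \cO_C(\beta)\cong\cO_C .
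\]
Indeed, such $\beta$ are effective, by Riemann--Roch and the argument of Lemma~\ref{pencil}. Conversely, if $D^2\ge0$, then $D$ is effective. A curve on which it is negative then has such a class, as in the proof of Proposition~\ref{nef}.

On classes orthogonal to all components of $C$, the map $\beta\mapsto\cO_C(\beta)\in H^1(\cO_C)\cong\CC$ is linear. It plays the role of the parameter $\lambda$ of \cite{CB,Hi}. Algorithms which decide whether a class is nef, or is the class of a $(-2)$-curve, are given in \cite{Ra}.
\end{rem}

\begin{cor}\label{numerical}
Let $\mu_i$ be the largest dimension of an eigenspace of the coefficient of $z^{-k_i}$ in $O_i$. If the trace condition holds and $\sum_ik_i(n-\mu_i)\ge2n+2$, then $\bO$ has a strongly irreducible solution.
\end{cor}
\begin{proof}
Let $R\neq\sigma$ be an irreducible curve of degree $b>0$ over $\PP^1$. At a point $x$ over $a_i$, at most $\mu_i$ of the $e_{x,j}$ are positive. So $I(R)\le b\sum k_i\mu_i$, and \eqref{scott} gives
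\[
D\cdot R\ge b\Bigl(\sum_ik_i(n-\mu_i)-2n\Bigr)\ge2 .
\]
With \eqref{vertical}, this shows that $D$ is nef. If $\bO$ were split along $H$, we would have $H\cdot f>0$ and $D\cdot H\le1$, contrary to this inequality.
\end{proof}

We say that a truncated orbit is \emph{of normal type} if it contains an element $A$ with
\[
g\,z^{\Theta}Az^{-\Theta}g^{-1}=Q+\Xi z^{-1}+o(z^{-1}).
\]
Here $g\in\mathrm{GL}(n,\CC)$, the matrix $\Theta$ is diagonal with rational entries in $[0,1)$, the matrix $Q$ is diagonal with entries in $\sum_{\alpha<-1}\CC z^\alpha$ ($\alpha$ rational), and $\Xi$ is constant. Unramified HTL normal forms are of this type, with $\Theta=0$. So are direct sums of their direct images under coverings $z=t^r$, written in the bases $1,t,\dots,t^{r-1}$.

\begin{cor}\label{normal}
If all $O_i$ are of normal type, then $D\cdot C=0$. In this case condition \textup{(2)} of Theorem~\ref{main} is necessary and sufficient for the existence of a solution.
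\end{cor}
\begin{proof}
Conjugation by $gz^\Theta$ takes holomorphic matrices to matrices which are $o(z^{-1})$. So the eigenvalues of $\varphi/P$ have the form $q+\xi z^{-1}+o(z^{-1})$. Here $q$ is an entry of $Q$ and $\xi$ is an eigenvalue of the corresponding diagonal block of $\Xi$. Neither depends on the lift $\varphi$.

For general $\varphi$, the derivatives of the eigenvalues are therefore $o(z^{-1})$, and all $\eta_U$ are regular. Thus $\bar s_\varphi$ is constant. As there are no base points, $Z_\varphi=\emptyset$ and $D\cdot C=0$. A collection split along a rational pencil has $D\cdot C=2m>0$.
\end{proof}

We finish by showing that the exception in Theorem~\ref{main} is needed.

\begin{exa}\label{example}
Take a single pole $a_0=0$ with $k_0=4$. Let $n=2l$, and let $O_0$ be the orbit of $Nz^{-4}$, where $N$ is nilpotent with $l$ Jordan blocks of size two. The general $s_\varphi$ has $n$ branches $y=cz^2+\cdots$, with distinct and varying values of $c$. So there are two base points, and $D=nH$ for the rational pencil class $H=\sigma+2f-E_1-E_2$.

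For $n=2$ the matrix
\[
\Phi=\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix}
\]
is a solution, although no strongly irreducible solution exists.

For $n\ge4$ there is no solution. Indeed, a solution $\Phi=\Phi_0+\Phi_1z+\Phi_2z^2$ would satisfy $\Phi^2=z^4\Phi_2^2$. Comparing coefficients shows that $\Phi_1^2$ and $\Phi_2^2$ commute with all $\Phi_j$, so they are scalar. Then all anticommutators of the $\Phi_j$ are scalar. Thus $\CC^n$ is a simple module over a Clifford algebra on three generators, and $n\le2$.
\end{exa}

\end{document}
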